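# A short proof that Allen–Cahn nodal sets can have any compact shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso and Peralta-Salas proved that every compact hypersurface of $\mathbb R^d$, $d\ge4$, is, after a dilation and an arbitrarily small deformation, a structurally stable nodal component of a decaying entire solution of the Allen–Cahn equation. We give a short proof from textbook facts. Raising the frequency slightly above the first Dirichlet eigenvalue moves the nodal set into the enclosed domain. A single $L^2$ approximation inside that domain then suffices.

## 1. Introduction

Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\rho(x)=\langle x\rangle^{(1-d)/2}$. A *decaying solution* is a smooth function $u:\mathbb R^d\to\mathbb R$ such that
$$\Delta u+u-u^3=0,\qquad |\partial^\alpha u|\le C_\alpha\,\rho\quad\text{for every }\alpha .$$
A compact component $S$ of $u^{-1}(0)$ is *structurally stable* if every function sufficiently $C^1$-close to $u$ near $S$ has a nearby nodal component diffeomorphic to $S$. We write $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$.

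**Theorem 1.** *Let $d\ge4$, $m\ge1$ and $\varepsilon>0$. Let $\Omega\subset\mathbb R^d$ be a bounded open set with smooth boundary $\Sigma$. Suppose that $\mathbb R^d\setminus\overline\Omega$ is connected and that each component of $\Omega$ has $\lambda_1=1$. Then there are a decaying solution $u$ and a diffeomorphism $\Phi$ of $\mathbb R^d$, isotopic to the identity, such that*
$$\|\Phi-\mathrm{id}\|_{C^m(\mathbb R^d)}<\varepsilon$$
*and $\Phi(\Sigma)$ is a union of structurally stable components of $u^{-1}(0)$.*

By the Jordan–Brouwer theorem, any compact connected hypersurface without boundary bounds a domain with connected exterior. A dilation makes $\lambda_1=1$. So Theorem 1 contains the main theorem of Enciso and Peralta-Salas [EP, Theorem 1.1] in full, including the closeness to a dilate, the stability and the decay rate. (We use the numbering of the arXiv version of [EP].)

The whole proof is in Sections 2 and 3. Section 4 contains two complements: several hypersurfaces, and the case $d=3$.

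### Previous proofs

The proof in [EP] approximates the first eigenfunction of $\Omega$ by a decaying entire solution of $\Delta w+w=0$. It then perturbs a small multiple of $w$ into an Allen–Cahn solution. We keep this strategy. The journal version of [EP] also treats $d=3$. I know of no independent proof of the theorem.

The shortest treatment of the linear step that I know is by Canzani and Sarnak [CS, §3]. It uses Whitney's approximation theorem, analytic continuation across the boundary, the Lax–Malgrange theorem and Thom's isotopy theorem. Decay requires a further expansion in spherical harmonics [CS, §2].

### What is new

The main change is the local model. The eigenfunction vanishes on the boundary of its own domain. To control it on both sides of its zero set, [EP] and [CS] make $\Sigma$ analytic and continue the eigenfunction across it. We instead use a solution of slightly higher frequency with a small negative constant as boundary value. It has a nodal set inside $\Omega$, close to $\Sigma$, where interior estimates apply.

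The other steps are also simplified:

| Step | In [EP] | Here |
|---|---|---|
| Local model | Whitney approximation and analyticity up to the boundary | One Dirichlet problem on the given smooth domain |
| Approximation with decay | Three successive approximations: Riemann sums, moving poles, Fourier–Bessel truncation | One orthogonality argument in $L^2(\Omega)$ |
| Convolution bound | Estimates on four regions | One pointwise inequality |
| Nodal set | Thom's isotopy theorem | Monotonicity along normal segments |

Several ideas are borrowed.

- Density results like Lemma 2 are known [W, SS, KSS]. The proof in [KSS] uses far-field asymptotics and Rellich's uniqueness theorem. Ours needs neither: it is Malgrange's division argument [Mal], reduced to one complex variable.
- Translates of the radial wave are used as approximants in [EPT].
- Constant Dirichlet data are used in [SS, KSS] to construct waves with no zeros on a given boundary.
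- The dominance of the first eigenfunction just above $\lambda_1$ is the mechanism of the anti-maximum principle [CP].

### Standard facts used

We use the spectral theory and smooth regularity of the Dirichlet problem, Hopf's lemma, interior elliptic estimates [GT], and interior analyticity of solutions of $\Delta w+w=0$.

We also use the one-variable Paley–Wiener theorem: an entire function that is $O(e^{R|\tau|})$ and square integrable on $\mathbb R$ is the Fourier transform of a function supported in $[-R,R]$.

Finally, we need the two real radial functions
$$J(x)=\int_{S^{d-1}}e^{ix\cdot\omega}\,d\omega,\qquad G(x)=\tfrac14(2\pi|x|)^{1-d/2}\,Y_{d/2-1}(|x|),$$
where $Y$ is the Bessel function of the second kind. They satisfy $(\Delta+1)J=0$ and $(\Delta+1)G=\delta_0$. For $d\geq3$ they obey the classical bounds
$$|J|\le C\rho,\qquad |G|\le C\rho+C|x|^{2-d}\mathbf 1_{\{|x|<1\}}.\tag{1}$$

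## 2. Two lemmas

Let $W$ be the real linear span of the translates $J(\cdot-y)$, $y\in\mathbb R^d$. Each $w\in W$ solves $\Delta w+w=0$ and is $O(\rho)$.

**Lemma 2.** *Let $\Omega$ be a smooth bounded open set with $\mathbb R^d\setminus\overline\Omega$ connected. Every real $v\in C^\infty(\overline\Omega)$ with $\Delta v+v=0$ lies in the $L^2(\Omega)$-closure of $W$.*

*Proof.* Let $f\in L^2(\Omega)$ be real and orthogonal to $W$, and extend it by zero. We must show that $\int fv=0$.

The Fourier transform $\hat f$ is entire, and
$$\int_{S^{d-1}}|\hat f|^2\,d\omega=\iint J(x-y)f(x)f(y)\,dx\,dy=0 .$$
So $\hat f$ vanishes on the unit sphere, and $\hat f(\xi)/(1-|\xi|^2)$ is bounded near the sphere. This quotient is therefore the Fourier transform of some $F\in L^2(\mathbb R^d)$, and $(\Delta+1)F=f$.

Choose $R$ with $\overline\Omega\subset\{|x_1|<R\}$. We claim that $F=0$ for $|x_1|>R$. Write $\xi=(\tau,\eta)$ and fix $\eta\in\mathbb R^{d-1}$ with $|\eta|\ne0,1$. The entire function
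$$\theta\mapsto\hat f\big(\cos\theta,\ \tfrac{\eta}{|\eta|}\sin\theta\big)$$
vanishes for real $\theta$, hence identically. If $\tau\in\mathbb C$ satisfies $\tau^2+|\eta|^2=1$, choose $\theta$ with $e^{i\theta}=\tau+i|\eta|$. Then $\cos\theta=\tau$ and $\sin\theta=|\eta|$, so $\hat f(\tau,\eta)=0$.

Thus $\hat f(\cdot,\eta)$ vanishes at both simple roots of $1-|\eta|^2-\tau^2$. It follows that $\hat F(\cdot,\eta)$ is entire, is $O(e^{R|\tau|})$, and is square integrable on $\mathbb R$. The Paley–Wiener theorem, applied for each such $\eta$, proves the claim.

On the connected set $\mathbb R^d\setminus\overline\Omega$ we have $\Delta F+F=0$. So $F$ is analytic there, and by the claim it vanishes there. Extend $v$ arbitrarily to a function in $C_c^\infty(\mathbb R^d)$. Then
$$\int fv=\int F\,(\Delta+1)v=0,$$
since the first factor vanishes outside $\overline\Omega$ and the second vanishes on $\overline\Omega$. ∎

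**Lemma 3.** *Let $d\ge4$ and $w\in W$. For small $\delta>0$ there are decaying solutions $u_\delta$ such that $u_\delta/\delta\to w$ in $C^m(\mathbb R^d)$ as $\delta\to0$, for every $m$.*

*Proof.* Let $X$ be the Banach space of continuous real functions with $\|h\|=\sup|h|/\rho<\infty$.

One of $|y|$ and $|x-y|$ is at least $|x|/2$, so the smaller of $\rho(y)$ and $\rho(x-y)$ is at most $C\rho(x)$. Since $ab^3\le\min(a,b)\,(a^3+b^3)$ for $a,b>0$, we get
$$\rho(x-y)\,\rho(y)^3\le C\rho(x)\,\big(\rho(x-y)^3+\rho(y)^3\big).$$
For $d\ge4$ the function $\rho^3$ is integrable, and so $\rho*\rho^3\le C\rho$. The singular term in (1) is integrable and supported in the unit ball, and $\rho$ varies by a bounded factor on unit balls. Hence $|G|*\rho^3\le C\rho$, which gives
$$\|G*(h_1h_2h_3)\|\le C\|h_1\|\,\|h_2\|\,\|h_3\|.\tag{2}$$
The convolution is continuous by dominated convergence.

By (2), for small $\delta$ the map $h\mapsto w+\delta^2G*h^3$ is a contraction of the ball $\|h-w\|\le1$. Its fixed point $w+e$ satisfies
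$$\|e\|=O(\delta^2),\qquad \Delta e=-e+\delta^2(w+e)^3\tag{3}$$
in the sense of distributions. Therefore $u_\delta=\delta(w+e)$ solves the Allen–Cahn equation.

It remains to bound derivatives. By the interior gradient estimate on unit balls, if $h$ and $\Delta h$ lie in $X$, then $h\in C^1$ and $\|\nabla h\|\le C(\|h\|+\|\Delta h\|)$. Apply this inductively to the derivatives of $\Delta w=-w$ and of the equation in (3). It gives $\|\partial^\alpha w\|<\infty$ and $\|\partial^\alpha e\|=O(\delta^2)$ for every $\alpha$. ∎

## 3. Proof of Theorem 1

Throughout, $t>0$ is small, and the constants in $O(t)$ depend only on $\Omega$ and $m$.

**Step 1: raise the frequency.** Let $\psi$ be the orthogonal projection in $L^2(\Omega)$ of the constant $1$ onto the first Dirichlet eigenspace. On each component of $\Omega$, the function $\psi$ is a positive first eigenfunction, so $\Delta\psi+\psi=0$.

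Use coordinates $(p,s)\mapsto p+s\nu(p)$ near $\Sigma$, where $p\in\Sigma$ and $\nu$ is the inward unit normal. By Hopf's lemma there are $r,c>0$ such that these coordinates are valid for $|s|\le r$ and
$$\partial_s\psi\ge c,\qquad \psi\ge cs\qquad(0\le s\le r).\tag{4}$$

Let $z_t$ solve
$$(\Delta+1+t)z_t=1-\psi\ \text{ in }\Omega,\qquad z_t=0\ \text{ on }\Sigma.$$
The right side is orthogonal to the first eigenspace. If $1+\gamma$ is the next eigenvalue and $t<\gamma/2$, the eigenfunction expansion therefore gives $\|z_t\|_{L^2}\le2\gamma^{-1}\|1-\psi\|_{L^2}$. By elliptic regularity, $z_t$ is smooth on $\overline\Omega$ and bounded in $C^m(\overline\Omega)$ uniformly in $t$. Set
$$v_t=\psi+tz_t-\frac t{1+t}.$$
Then $(\Delta+1+t)v_t=t\psi+t(1-\psi)-t=0$, and
$$v_t<0\ \text{ on }\Sigma,\qquad \|v_t-\psi\|_{C^m(\overline\Omega)}=O(t).$$
Choose $s_t\in(0,r)$ so small that $v_t(\cdot,s_t)<0$. The shell $A_t=\{s_t\le s\le r\}$ is a compact subset of $\Omega$.

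**Step 2: approximate inside the domain.** Put $k=\sqrt{1+t}$, so that $v_t(\cdot/k)$ solves $\Delta v+v=0$ on $k\Omega$. By Lemma 2 it is a limit of elements of $W$ in $L^2(k\Omega)$. By interior estimates the convergence also holds in $C^m(kA_t)$.

By Lemma 3 we can therefore choose a decaying solution $u$ and a number $\delta>0$, both depending on $t$, so that $h_t(x)=u(kx)/\delta$ is as close as we like to $v_t$ in $C^m(A_t)$. In particular, we can arrange that
$$h_t(\cdot,s_t)<0,\qquad\|h_t-\psi\|_{C^m(A_t)}=O(t).\tag{5}$$

**Step 3: read off the zero set.** For small $t$, (4) and (5) give
$$h_t(\cdot,s_t)<0<h_t(\cdot,r),\qquad \partial_sh_t\ge c/2\ \text{ on }A_t.$$
So the zero set of $h_t$ in $A_t$ is a smooth graph $s=g_t(p)$ over $\Sigma$. It lies in the interior of $A_t$, so it is a union of components of $h_t^{-1}(0)$.

These components are structurally stable. Indeed, on any thin shell about one of them, $h_t$ has opposite signs on the two faces and $\partial_sh_t>0$. These conditions persist under $C^1$-small perturbations, and they force the zero set in that shell to be a graph.

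We next show that $\|g_t\|_{C^m(\Sigma)}=O(t)$. First, by (4) and (5),
$$0<c\,g_t(p)\le\psi(p,g_t(p))=O(t).$$
All tangential derivatives of $\psi$ vanish at $s=0$. Hence (5) gives, in local coordinates on $\Sigma$,
$$(\partial_p^\beta h_t)(p,g_t(p))=O(t)\qquad(|\beta|\le m).$$
Differentiating $h_t(p,g_t(p))=0$ gives
$$\partial_sh_t\;\partial^\beta g_t=-\partial_p^\beta h_t+R_\beta\qquad(1\le|\beta|\le m).$$
Here $R_\beta=0$ if $|\beta|=1$. In general, each term of $R_\beta$ is a uniformly bounded derivative of $h_t$ times one or more derivatives of $g_t$ of order less than $|\beta|$. Since $\partial_sh_t\ge c/2$, induction gives $\partial^\beta g_t=O(t)$.

The corresponding nodal components of $u$ form the image of the map
$$\iota_t(p)=k\big(p+g_t(p)\nu(p)\big),\qquad p\in\Sigma.$$
Fix $\chi\in C_c^\infty(-r,r)$ with $\chi(0)=1$. Define
$$\Phi(x)=x+\chi(s)\big(\iota_t(p)-p\big)\quad\text{for }x=p+s\nu(p),\ |s|<r,$$
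and $\Phi(x)=x$ elsewhere. Then $\Phi(\Sigma)=\iota_t(\Sigma)$. Since $k-1=O(t)$, we have $\|\Phi-\mathrm{id}\|_{C^m}=O(t)$. For small $t$ this norm is less than $\varepsilon$, and $\Phi-\mathrm{id}$ has Lipschitz constant at most $1/2$. So $\Phi$ is a diffeomorphism, and the straight line from $\mathrm{id}$ to $\Phi$ is an isotopy. ∎

## 4. Complements

### 4.1. Several hypersurfaces

**Corollary 4.** *Let $d\geq4$, and let $\Sigma_1,\dots,\Sigma_N$ be compact connected hypersurfaces without boundary, enclosing the bounded domains $\Omega_1,\dots,\Omega_N$.*

*(a) There are maps $T_j(x)=c_j(x+b_j)$, $c_j>0$, with the following property. For all $m$ and $\varepsilon$ there is a diffeomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^m}<\varepsilon$ such that the sets $\Phi(T_j\Sigma_j)$ are distinct, structurally stable nodal components of one decaying solution. If the $\Sigma_j$ lie in disjoint smoothly embedded closed balls, then a single diffeomorphism isotopic to the identity agrees with $T_j$ on $\Sigma_j$ for every $j$.*

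*(b) Suppose that the $\overline\Omega_j$ are pairwise disjoint. This holds in particular if the $\Sigma_j$ lie in disjoint contractible sets. Then some diffeomorphism isotopic to the identity carries all the $\Sigma_j$ to structurally stable nodal components of one decaying solution.*

*Proof.* A disjoint union of closed domains of this kind has connected complement, since a path can be rerouted along outer parallel copies of the connected boundaries.

(a) Take $c_j=\lambda_1(\Omega_j)^{1/2}$ and choose the $b_j$ so that the sets $T_j\Omega_j$ are far apart. Apply Theorem 1 to their union. For the last assertion, choose the $b_j$ so that the images of the balls are also disjoint. Then use the disc theorem [H, Ch. 8, §3]: any two orientation-preserving embeddings in $\mathbb R^d$ of a finite disjoint union of closed $d$-balls are ambient isotopic.

(b) A contractible set containing $\Sigma_j$ contains each $q\in\Omega_j$. Otherwise the map $x\mapsto(x-q)/|x-q|$ would be null-homotopic on $\Sigma_j$, whereas it has degree $\pm1$. This proves the remark on contractible sets.

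By Theorem 1 and a dilation, it suffices to make all the $\lambda_1(\Omega_j)$ equal by an isotopy. We use Moser's flow [Mo]. Take disjoint connected open sets $U_j\supset\overline\Omega_j$. For each $j$, choose $\varphi\in C_c^\infty(U_j)$ with $\varphi\ge-1$, with $\varphi=-1$ on $\Omega_j$, and with $\int\varphi=0$. Then $\varphi=\operatorname{div}V$ for a smooth field $V$ compactly supported in $U_j$.

By the continuity equation, the flow $\Theta_s$ of $-V/(1+s\varphi)$, $0\le s<1$, pushes $dx$ forward to $(1+s\varphi)\,dx$. Hence $|\Theta_s^{-1}\Omega_j|=(1-s)|\Omega_j|$. The number $\lambda_1(\Theta_s^{-1}\Omega_j)$ is continuous in $s$ by the Rayleigh quotient, and it tends to infinity as $s\to1$ by the Faber–Krahn inequality. So it takes the value $\max_i\lambda_1(\Omega_i)$. Compose the resulting isotopies, whose supports are disjoint. ∎

Theorem 4.1 of [EP] states the shape conclusion of (a) together with the single diffeomorphism of (b), for hypersurfaces in disjoint contractible sets. Its proof takes for granted that such hypersurfaces can be dilated and translated independently by an ambient diffeomorphism. Whenever that is so, (a) gives both conclusions at once. We have verified this topological property for balls and do not claim it for arbitrary contractible sets. Part (b) needs no such property and allows linked hypersurfaces.

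### 4.2. Dimension three

The hypothesis $d\ge4$ was used only to prove (2). For $d=3$, small solutions of the cubic equation can be constructed in $L^4$ by resolvent estimates [Gu, Man]. The pointwise bound in [Man, Theorem 1] just misses this case. One integration by parts gives it. As is usual for wave equations, we allow the rotational derivatives a weaker decay rate.

**Proposition 5.** *Lemma 3 holds for $d=3$. Hence so do Theorem 1 and Corollary 4, with $|\partial^\alpha u|\le C_\alpha\langle x\rangle^{-1}$.*

*Proof.* Here $G(x)=-\cos|x|/(4\pi|x|)$. Let $Z=x\times\nabla$ be the vector of derivatives along rotations. Replace $X$ by the Banach space of those $h\in X$ for which $Zh$ is continuous and
$$\|h\|'=\|h\|+\sup\,\langle x\rangle^{1/2}|Zh|<\infty.$$
This space contains $W$, because $Z[J(\cdot-y)]=y\times\nabla J(\cdot-y)$. It suffices to prove (2) for the new norm; the rest of the proof of Lemma 3 is unchanged.

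Let $f=h_1h_2h_3$ with $\|h_i\|'\le1$. Then $|f|+|Zf|\le4\langle x\rangle^{-5/2}$. Since $G$ is radial, $Z(G*f)=G*Zf$. Newton's formula for radial potentials gives
$$|G*f(x)|+|Z(G*f)(x)|\le C\int_0^\infty\frac{s^2\langle s\rangle^{-5/2}}{\max(|x|,s)}\,ds\le C\langle x\rangle^{-1/2}.$$

It remains to show that $|G*f(x)|\le C/|x|$. Use spherical coordinates $(s,\theta,\phi)$ for $y$, with polar axis $x$, and put $\ell=|x-y|$. Then $\ell\,\partial_\theta\ell=|x|\,s\sin\theta$, so
$$G*f(x)=-\frac1{4\pi|x|}\int_0^\infty\!\!\int_0^{2\pi}\Big(\int_0^\pi f\;\partial_\theta(\sin\ell)\,d\theta\Big)\,d\phi\;s\,ds .$$
Integrate by parts in $\theta$ and use $|\partial_\theta f|\le|Zf|$. The inner integral is then $O(\langle s\rangle^{-5/2})$, which is integrable against $s\,ds$. ∎
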